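\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}

\begin{document}
\title[The support theorem for the Zakharov-Kuznetsov equation]{A short proof of the support theorem\\ for the Zakharov-Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bustamante, Isaza and Mej\'{\i}a showed that a sufficiently smooth solution of
\[
\partial_tu+\partial_x^3u+\partial_x\partial_y^2u+u\,\partial_xu=0
\]
cannot be compactly supported at two times unless it is zero. We give a short, self-contained proof, based on one Carleman estimate with a weight that is linear in $x$. The proof only requires the two supports to lie in a half-plane $x\leq B$.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the Zakharov-Kuznetsov equation
\begin{equation}\label{ZK}
\partial_tu+\partial_x^3u+\partial_x\partial_y^2u+u\,\partial_xu=0,\qquad (x,y)\in\mathbb R^2,\ t\in[0,1],
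\end{equation}
an analogue of the Korteweg-de Vries (KdV) equation that comes from plasma physics \cite{ZK}. We write
\[
L:=\partial_t+\partial_x^3+\partial_x\partial_y^2,\qquad
X:=C([0,1];H^4(\mathbb R^2))\cap C^1([0,1];L^2(\mathbb R^2)).
\]
Our purpose is to give an elementary proof of the following theorem of Bustamante, Isaza and Mej\'{\i}a \cite{BIM1}.

\begin{Theorem}\label{BIM}
If $u\in X$ solves \eqref{ZK} and the supports of $u(0)$ and $u(1)$ are contained in a square $[-B,B]^2$, then $u\equiv0$.
\end{Theorem}

For the KdV equation, Kenig, Ponce and Vega \cite{KPV} proved such a result for supports in a half-line. They first show that the solution vanishes in a half-strip, and then apply the unique continuation theorem of Saut and Scheurer \cite{SS}.

The proof in \cite{BIM1} also has two stages. Exponential decay in all directions and Carleman estimates in $x$ and in $y$ confine the support of $u(t)$ to a fixed square. The conclusion then comes from a theorem of Panthee \cite{P}, which is proved by the complex-analytic method of Bourgain \cite{B}.

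Later, Bustamante, Isaza and Mej\'{\i}a \cite{BIM2} and Cossetti, Fanelli and Linares \cite{CFL} treated a more general problem, in which the difference of two solutions decays at two times like $e^{-a(x^2+y^2)^{3/4}}$ or $e^{-a|x|^{3/2}}$, respectively. Their approach, which follows Escauriaza, Kenig, Ponce and Vega \cite{EKPV1}, compares an upper bound with a lower bound obtained from a separate Carleman estimate with a quadratic weight.

The proof given here has a single stage, and uses integration by parts in place of Fourier and complex analysis. It yields the following statement.

\begin{Theorem}\label{main}
Let $u\in X$ satisfy, for some constant $M$,
\begin{equation}\label{ineq}
|Lu|\leq M|u|\quad\text{a.e. in }\mathbb R^2,\ \text{for each }t\in[0,1].
\end{equation}
If $u(0)$ and $u(1)$ vanish for $x>B$, for some $B\in\mathbb R$, then $u\equiv0$.
\end{Theorem}

Theorem \ref{BIM} is a particular case, since a solution $u\in X$ of \eqref{ZK} satisfies \eqref{ineq} with $M=\sup|\partial_xu|$, which is finite by the Sobolev embedding.

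We need two facts. The first is decay to the right. It is obtained by Kato's weighted energy argument \cite{Ka}, as in \cite{KPV} and \cite[Lemma 2]{BIM1}, and it serves only to show that certain integrals are finite.

\begin{Theorem}\label{decay}
Let $u\in X$ satisfy \eqref{ineq}, and let $u(0)$ vanish for $x>0$. Then, for every $a>0$ and every spatial derivative $\partial^\alpha$ with $|\alpha|\leq2$,
\[
\sup_{t\in[0,1]}\int_{\mathbb R^2}e^{ax}|\partial^\alpha u(t)|^2\,dxdy<\infty .
\]
\end{Theorem}

The second is the Carleman estimate. Here $\|\cdot\|$ is the norm of $L^2(\mathbb R^2)$.

\begin{Theorem}\label{Carleman}
For $k\geq25$ let
\[
\varphi=\varphi_k(x,t):=\frac{kx}{2-t}+k^2t(1-t).
\]
Let $w\in X$ have compact support in $\mathbb R^2\times[0,1]$, and let $w(0)$ and $w(1)$ vanish for $x>0$. Then, with an absolute constant $C_0$,
\begin{equation}\label{Car}
\int_0^1\|e^{\varphi}w\|^2dt\leq\frac8{k^3}\int_0^1\|e^{\varphi}Lw\|^2dt+C_0\bigl(\|w(0)\|_{H^1}^2+\|w(1)\|_{H^1}^2\bigr).
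\end{equation}
\end{Theorem}

The simplification comes from letting the slope of the weight depend on time. With a constant slope, as in \cite{BIM1}, the symmetric and skew-symmetric parts of the conjugated operator commute. With the slope $k/(2-t)$, their commutator produces a positive term of size $k^3$. This term absorbs the constant $M$. It also pays for the summand $k^2t(1-t)$, which makes the weight tend to infinity at every point with $0<t<1$.

The commutator method is classical, and we use it in the form of \cite[Lemma 2]{EKPV2}. The idea of choosing a time-dependent coefficient so that a multiple of the symmetric part reappears, as in \eqref{key} below, is taken from the work of Escauriaza, Kenig, Ponce and Vega on Gaussian weights for the Schr\"odinger equation \cite{EKPV2,EKPV3}; see also \cite[Section 2]{Ke}. A multiple of $t(1-t)$ is also added to the weight in \cite{EKPV2}. Our contribution is the observation that, for $L$, this can be done exactly with a linear weight. We have not found that observation in the literature.

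Sections 2 and 3 contain the proofs of Theorems \ref{decay} and \ref{Carleman}, and Section 4 deduces Theorem \ref{main} from them. No outside result on \eqref{ZK} is used.

Functions may be real or complex valued, and $\langle f,g\rangle:=\operatorname{Re}\int_{\mathbb R^2}f\bar g$. Integrals without limits are over $\mathbb R^2$. The value of the constant $C$ may vary between occurrences.

\section{A priori estimates (Proof of Theorem \ref{decay})}

For $\varepsilon>0$ consider the bounded increasing function
\[
\rho(x):=\frac{e^{ax}}{1+\varepsilon e^{ax}} .
\]
Since $\rho'=a\rho(1-\varepsilon\rho)$ and $0<\varepsilon\rho<1$, we have $|\rho^{(j)}|\leq C\rho$ for $j\leq3$, where $C$ depends only on $a$. Integration by parts and \eqref{ineq} give
\begin{align*}
\frac d{dt}\int\rho|u|^2&=\int\rho'''|u|^2-\int\rho'\bigl(3|\partial_xu|^2+|\partial_yu|^2\bigr)+2\langle\rho u,Lu\rangle\\
&\leq(C+2M)\int\rho|u|^2 .
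\end{align*}
As $\rho\leq1$ on the support of $u(0)$, Gronwall's lemma yields $\int\rho|u(t)|^2\leq e^{C+2M}\|u(0)\|^2$. Letting $\varepsilon\downarrow0$, we obtain the case $\alpha=0$ by monotone convergence.

For $|\alpha|\leq2$ we integrate by parts again:
\[
\int\rho|\partial^\alpha u|^2=(-1)^{|\alpha|}\langle u,\partial^\alpha(\rho\,\partial^\alpha u)\rangle
\leq C\|\rho u\|\,\|u\|_{H^4}\leq C\|e^{ax}u\|\,\|u\|_{H^4}.
\]
The last expression does not depend on $\varepsilon$, and it is bounded in $t$ by the case $\alpha=0$ with $2a$ in place of $a$. We conclude by letting $\varepsilon\downarrow0$. \qed

\section{The Carleman estimate (Proof of Theorem \ref{Carleman})}

Convolution in $(x,y)$ with a mollifier supported in $\{x<0\}$ commutes with $L$ and preserves the hypotheses. Both sides of \eqref{Car} converge under this approximation, because the supports stay in a fixed compact set. We may therefore assume that $w\in C^1([0,1];H^m(\mathbb R^2))$ for every $m$, which justifies the computations below.

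Write $\varphi=\lambda x+b$, where
\[
r:=\frac1{2-t}\in[\tfrac12,1],\qquad\lambda:=kr,\qquad b:=k^2t(1-t).
\]
The properties of $\lambda$ that matter are
\begin{equation}\label{ode}
\lambda'=r\lambda,\qquad\lambda''=2r\lambda'.
\end{equation}

Put $f:=e^\varphi w$, $g:=e^\varphi Lw$ and $D:=3\partial_x^2+\partial_y^2$. Conjugation by $e^\varphi$ replaces $\partial_x$ by $\partial_x-\lambda$ and $\partial_t$ by $\partial_t-\lambda'x-b'$. Hence $\partial_tf=Sf+Af+g$, where
\[
S:=\lambda D+\lambda^3+\lambda'x+b',\qquad A:=-\partial_x^3-\partial_x\partial_y^2-3\lambda^2\partial_x .
\]
The operator $S$ is symmetric and $A$ is skew-symmetric. The only term of $S$ that does not commute with $A$ is $\lambda'x$. Thus, denoting by $S'$ the time derivative of $S$,
\[
[S,A]=\lambda'(D+3\lambda^2),\qquad S'=\lambda'(D+3\lambda^2)+\lambda''x+b''.
\]
Adding these and using \eqref{ode}, we find the key identity
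\begin{equation}\label{key}
S'+[S,A]=2rS+q,\qquad q:=4\lambda^2\lambda'+b''-2rb'.
\end{equation}
The function $q$ depends on $t$ alone. Since $r\geq\frac12$, $r(1-2t)\leq\frac12$ and $k\geq25$,
\begin{equation}\label{q}
q-r^2=4k^3r^4-2k^2-2k^2r(1-2t)-r^2\geq\frac{k^3}4-3k^2-1\geq\frac{k^3}8 .
\end{equation}

Let $Q(t):=\langle Sf,f\rangle$. Since $2\langle Sf,Af\rangle=\langle[S,A]f,f\rangle$, identity \eqref{key} gives
\begin{align*}
Q'&=\langle S'f,f\rangle+2\langle Sf,Sf+Af+g\rangle\\
&=q\|f\|^2+2r\langle Sf,f\rangle+2\|Sf\|^2+2\langle Sf,g\rangle\\
&=(q-r^2)\|f\|^2-\|g\|^2+\|Sf+rf\|^2+\|Sf+g\|^2 .
\end{align*}
We drop the last two squares, apply \eqref{q} and integrate in $t$:
\begin{equation}\label{int}
\frac{k^3}8\int_0^1\|f\|^2dt\leq\int_0^1\|g\|^2dt+Q(1)-Q(0).
\end{equation}

It remains to bound
\[
Q=-\lambda\bigl(3\|\partial_xf\|^2+\|\partial_yf\|^2\bigr)+(\lambda^3+b')\|f\|^2+\lambda'\int x|f|^2
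\]
at $t=0$ and $t=1$. At these times $f=e^{\lambda x}w$, $|b'|=k^2$, and $x\leq0$ on the support of $w(t)$. Since $\lambda'\leq\lambda\leq k$, it follows that
\[
|f|\leq|w|,\qquad|\nabla f|\leq|\nabla w|+k|w|,\qquad\lambda'|x|\,|f|^2\leq|w|^2 .
\]
Therefore $|Q(t)|\leq Ck^3\|w(t)\|_{H^1}^2$ for $t=0,1$, with $C$ absolute, and \eqref{int} implies \eqref{Car}. \qed

\section{Proof of Theorem \ref{main}}

After a translation in $x$ we may suppose that $B=0$. Fix $k\geq25$ with $k^3\geq16M^2$. Since $e^{\varphi}\leq e^{k^2}(e^{kx/2}+e^{kx})$, Theorem \ref{decay} shows that
\begin{equation}\label{finite}
e^\varphi\partial^\alpha u\in L^2(\mathbb R^2\times[0,1])\quad\text{for }|\alpha|\leq2 .
\end{equation}

Take $\chi\in C_c^\infty(\mathbb R^2)$ equal to $1$ near the origin, and let $\chi_R(x,y):=\chi(x/R,y/R)$ for $R\geq1$. By the Leibniz rule,
\[
|L(\chi_Ru)-\chi_RLu|\leq\frac CR\sum_{|\alpha|\leq2}|\partial^\alpha u| .
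\]
We apply \eqref{Car} to $w=\chi_Ru$ and let $R\to\infty$. By \eqref{finite}, \eqref{ineq} and dominated convergence,
\[
\int_0^1\|e^\varphi u\|^2dt\leq\frac{8M^2}{k^3}\int_0^1\|e^\varphi u\|^2dt+C_0\bigl(\|u(0)\|_{H^1}^2+\|u(1)\|_{H^1}^2\bigr).
\]
The integral is finite and $8M^2/k^3\leq\frac12$. Hence, for all large $k$,
\[
\int_0^1\!\!\int e^{2\varphi_k}|u|^2\,dxdydt\leq2C_0\bigl(\|u(0)\|_{H^1}^2+\|u(1)\|_{H^1}^2\bigr).
\]
The right-hand side is independent of $k$, whereas $\varphi_k(x,t)\to+\infty$ as $k\to\infty$ for every $x\in\mathbb R$ and $0<t<1$. By Fatou's lemma $u=0$ almost everywhere, and by continuity $u\equiv0$. This proves Theorem \ref{main}, and with it Theorem \ref{BIM}. \qed

\end{document}
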